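\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{{\|#1\|}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\T{{\mathcal T}}
\def\Sph{{\mathbb S^{n-1}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\pv{\operatorname{p.v.}}
\DeclareMathOperator*{\slim}{s-lim}

\title[Wave operators for Hardy operators]{$L^p$-boundedness of wave operators for fractional and higher-order Schr\"odinger operators with Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

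\begin{document}

\begin{abstract}
We determine the exponents $p$ for which the wave operators of the Hardy operator $H=(-\Delta)^{\alpha/2}+a|x|^{-\alpha}$ are bounded on $L^p(\R^n)$, $n\ge2$. All orders $0<\alpha<n$ are treated, and all couplings $a\ne0$ with $H\ge0$, including the critical one. For $\alpha\ge1$ (with Dollard's modification if $\alpha=1$) we prove that
$$
W_\pm\in\B(L^p(\R^n))\quad\Longleftrightarrow\quad 1<p<n/\sigma,
$$
where $\sigma\ge0$ is given by an explicit indicial equation. For $\alpha<1$ and $p\neq2$, no non-zero operator intertwining $H$ and $(-\Delta)^{\alpha/2}$ is bounded on both $L^2$ and $L^p$. As a first application, for $\alpha\ge1$ the propagator $e^{-itH}$ obeys the free $L^{q'}$-$L^q$ decay estimates in the optimal range of finite $q$. For $\Delta^2+a|x|^{-4}$ the $L^1$-$L^\infty$ estimate holds exactly when the potential is repulsive. As a second application, we prove a Mikhlin-type spectral multiplier theorem for all orders and couplings. This includes fractional Hardy operators with attractive potentials, which earlier multiplier theorems did not cover.
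\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $n\ge2$, $0<\alpha<n$ and $H_0=(-\Delta)^{\alpha/2}=|D|^\alpha$ on $\R^n$. We consider the \emph{Hardy operator}
\begin{equation}\label{H}
H=H_0+\frac a{|x|^\alpha},\qquad a\ge a_*:=-2^\alpha\,\frac{\Gamma(\frac{n+\alpha}4)^2}{\Gamma(\frac{n-\alpha}4)^2},\qquad a\ne0 .
\end{equation}
These assumptions are in force throughout. By the sharp Hardy--Rellich inequality \cite{Herbst,Yafaev}, the condition $a\ge a_*$ says that \eqref{H} is non-negative on $C_0^\infty(\R^n\setminus\{0\})$, and $H$ denotes the Friedrichs extension. The family contains the Schr\"odinger operator with inverse-square potential ($\alpha=2$), the Rellich operator $\Delta^2+a|x|^{-4}$, and the massless relativistic Coulomb Hamiltonian $\sqrt{-\Delta}+a/|x|$.

The potential is of short range if $\alpha>1$ and of Coulomb type if $\alpha=1$. For these orders the \emph{wave operators} are
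\begin{equation}\label{def-wave}
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}|t|^{\mp ia_1},\qquad
a_1=\begin{cases}0,&\alpha>1,\\ a,&\alpha=1.\end{cases}
\end{equation}
The last factor is Dollard's correction, which is a scalar for $\alpha=1$ because all waves then have unit speed. We will see that $W_\pm$ exist and are unitary, and that
\begin{equation}\label{intertwine}
F(H)=W_\pm F(H_0)W_\pm^*
\end{equation}
for every bounded Borel function $F$. Thus $L^p$-bounds for $W_\pm$ and $W_\pm^*$ turn estimates for Fourier multipliers into estimates for functions of $H$.

Such bounds are known for fractional and higher-order operators with rapidly decaying potentials. The Hardy potential is out of reach of that theory. It scales like $H_0$, so the perturbation does not become small at high energy, and there is no expansion at low energy. For $\alpha=2$ one can use Bessel functions instead, and the $L^p$-bounds were proved by Miao--Su--Zheng \cite{MSZ}. For $\alpha\ne2$, to our knowledge, neither the $L^p$-boundedness of $W_\pm$ with $p\ne2$ nor the $L^{q'}$-$L^q$ decay of $e^{-itH}$ has been established for any $a\neq0$. We solve the first problem for all orders and couplings, and deduce decay estimates and spectral multiplier theorems.

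\subsection{Main results}
If $Y$ is a spherical harmonic of degree $\ell$ and $0<\Re z<n-\alpha$, then $H_0(|x|^{-z}Y)=\Psi_\ell(z)|x|^{-z-\alpha}Y$, where
\begin{equation}\label{Psi}
\Psi_\ell(z)=2^\alpha\,\frac{\Gamma(\frac{\ell+z+\alpha}2)\,\Gamma(\frac{\ell+n-z}2)}{\Gamma(\frac{\ell+z}2)\,\Gamma(\frac{\ell+n-\alpha-z}2)} .
\end{equation}
This function is symmetric about the point $c:=(n-\alpha)/2$.

\begin{definition}
The set of \emph{singular indicial roots} of $H$ is
$$
Z=\{z\in\C\ |\ 0\le\Re z\le c,\ \ \Psi_\ell(z)+a=0\ \text{for some integer $\ell\ge0$}\}.
$$
It is finite by Lemma \ref{lem-G} below. We put $\sigma=\max_{z\in Z}\Re z$, and $\sigma=0$ if $Z=\emptyset$.
\end{definition}

For an operator $T$ bounded on $L^2$, we write $T\in\B(X,X')$ if $\norm{Tf}_{X'}\lesssim\norm f_X$ for $f\in L^2\cap X$, and $\B(X)=\B(X,X)$. We use the convention $n/0=\infty$.

\begin{theorem}\label{thm1}
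Let $1\le\alpha<n$. The limits \eqref{def-wave} exist, are unitary, and satisfy \eqref{intertwine}. Moreover:
\begin{itemize}
\item[(1)] Let $1\le p\le\infty$. Then $W_\pm\in\B(L^p)$ if and only if $1<p<n/\sigma$, and $W_\pm^*\in\B(L^p)$ if and only if $n/(n-\sigma)<p<\infty$.
\item[(2)] Let $1<p<\infty$ and $-n<\beta<n(p-1)$. Then $W_\pm\in\B(L^p(|x|^\beta dx))$ if and only if $(n+\beta)/p>\sigma$.
\item[(3)] If $\alpha>1$ and $Z=\emptyset$, then for every $\phi\in C_0^\infty((0,\infty))$,
$$
\sup_{L>0}\norm{W_\pm\phi(|D|/L)}_{L^\infty\to L^\infty}<\infty .
$$
\end{itemize}
\end{theorem}

For $\alpha<1$ the potential is of long range, and there are many ways to modify the free evolution. The next theorem shows that none of them gives $L^p$-bounded wave operators.

\begin{theorem}\label{thm2}
Let $0<\alpha<1$, and let $X\in\B(L^2)$ satisfy $e^{itH}X=Xe^{itH_0}$ for all $t\in\R$. If $X\in\B(L^p)$ for some $p\in[1,\infty]\setminus\{2\}$, then $X=0$.
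\end{theorem}

Table \ref{table} collects these results together with the multiplier theorem of Section \ref{sec-app}.

\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c|}\hline
 & $0<\alpha<1$ & $1\le\alpha<n$\\ \hline
(modified) $W_\pm$ & $p=2$ & $1<p<n/\sigma$\\ \hline
(modified) $W_\pm^*$ & $p=2$ & $n/(n-\sigma)<p<\infty$\\ \hline
Mikhlin multipliers $F(H)$ & \multicolumn{2}{c|}{$n/(n-\sigma)<p<n/\sigma$}\\ \hline
\end{tabular}
\vspace{0.3cm}
\caption{Ranges of $L^p$-boundedness}\label{table}
\end{table}

\subsection{Further remarks on the exponent $\sigma$}
In the most familiar cases $\sigma$ is easy to compute.

\begin{proposition}\label{prop-sigma}
If $a_*\le a<0$, then $\sigma$ is the unique solution in $(0,c]$ of $\Psi_0(\sigma)=-a$. If $a>0$ and $\alpha\le4$, then $Z=\emptyset$.
\end{proposition}

For example, if $n=3$, $\alpha=1$ and $-2/\pi\le a<0$, then $(1-\sigma)\tan(\pi\sigma/2)=-a$. If $\alpha=4$ and $a<0$, then
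$$
\sigma=\frac{n-4}2-\Big(\frac{(n-2)^2}4+1-\sqrt{(n-2)^2-a}\Big)^{1/2}.
$$
At higher orders a \emph{repulsive} potential can also reduce the range of $p$. Take $\alpha=6$ and $a=105n^3$. As $n\to\infty$, the polynomial $n^{-3}(\Psi_0(z)+a)$ converges locally uniformly to
$$
z(z+2)(z+4)+105=(z+7)(z^2-z+15),
$$
which has two roots with real part $1/2$. By Hurwitz's theorem, $\sigma>0$ for large $n$.

\subsection{Two applications}
In Section \ref{sec-app} we prove the following.
\begin{itemize}
\item \emph{Decay estimates.} For $\alpha\ge1$ and $2\le q<n/\sigma$, the propagator $e^{-itH}$ satisfies the same $L^{q'}$-$L^q$ estimates as $e^{-itH_0}$. If $\sigma>0$, they fail for $q\ge n/\sigma$. For $2<\alpha\le4$, the estimate
$$
\norm{e^{-itH}}_{L^1\to L^\infty}\lesssim|t|^{-n/\alpha}
$$
holds if $a>0$ and fails if $a<0$.
\item \emph{Spectral multipliers.} For all $0<\alpha<n$ and $n/(n-\sigma)<p<n/\sigma$, a Mikhlin condition on $F$ implies $F(H)\in\B(L^p)$. If $\alpha\ge1$, then $H$ and $H_0$ have exactly the same $L^p$-multipliers in this range.
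\end{itemize}

\subsection{Related background}
The $L^p$-theory of wave operators for $-\Delta+V$ begins with Yajima \cite{Yajima}. For higher orders we refer to Goldberg--Green \cite{GG}, Erdo\u gan--Green \cite{EG}, Mizutani--Wan--Yao \cite{MWY} and Cheng--Soffer--Wu--Yao \cite{CSWY1,CSWY2}, and for fractional orders to Erdo\u gan--Goldberg--Green \cite{EGG}. The hypotheses of these papers exclude the Hardy potential. Theorem \ref{thm2} may be compared with the unboundedness of modified wave operators found by Hoshiya--Taira \cite{HT}. Note that for $\alpha=1$ our modified wave operators are bounded.

For $\alpha=2$, Strichartz estimates were proved in \cite{BPST}, pointwise decay in three dimensions in \cite{FFFP}, and a Mikhlin theorem in \cite{KMVZZ}. The closest predecessor of Theorem \ref{thm1} is \cite{MSZ}, where the stationary wave operators for the inverse-square potential are estimated by means of spherical harmonics and the Mellin transform. D'Ancona--Gao--Zhang \cite{DGZ} treat scaling-critical electromagnetic potentials in the plane, again at second order. Our contribution concerns $\alpha\ne2$.

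For general $\alpha$ and $a>a_*$, Mizutani--Yao \cite{MY} proved Kato smoothing, Strichartz and uniform Sobolev estimates. For $\alpha<2$, heat kernel bounds were obtained in \cite{BGJP}, and the Sobolev norms generated by $H$ were studied by Frank--Merz--Siedentop \cite{FMS}, Merz \cite{Merz} and Bui--D'Ancona \cite{BD}. The paper \cite{Merz} contains a multiplier theorem for $a\ge0$. It leaves $a<0$ open, because the heat kernel is then both singular and slowly decaying. The norm equivalence for $a<0$ in \cite{BD} is proved without a multiplier theorem. For $\alpha=4$ and $a_*<a<0$, Gregorio--Mildner \cite{GM} proved that $e^{-tH}$ acts on $L^p$ for $\frac{2n}{n+4}\le p\le\frac{2n}{n-4}$. Theorem \ref{thm-mult} gives the exact range, which is larger.

\subsection{Outline of the proof}
The proof of Theorem \ref{thm1} (3) uses an idea of Mizutani--Wan--Yao \cite{MWY} (see also \cite{GG}). For $\Delta^2+V$ on the line they show that the wave operator is, up to kernels satisfying Schur's test, a singular integral in the distances $|x|$ and $|y|$. Their model kernel is a truncation of
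$$
\frac1{|x|+|y|}+\frac1{|x|-|y|}+\frac1{|x|+i|y|}+\frac1{|x|-i|y|}=\frac{4|x|^3}{|x|^4-|y|^4}.
$$
It is bounded for $1<p<\infty$ by Calder\'on--Zygmund theory, and it causes the failure at $p=1,\infty$.

Kernels of this type commute with dilations. Let $A$ be the generator of dilations. The radial singular integral $\T_\alpha$ with denominator $|x|^\alpha-|y|^\alpha$, defined in \eqref{Tb}, equals $\tanh(\pi A/\alpha)$. In \cite{MWY} such operators come out of a resolvent expansion. We have no expansion, but the \emph{logarithm} of an intertwining operator $U$ can be written as a superposition of the operators $|x|^{iu}\T_\alpha|x|^{-iu}$. For $\alpha>1$, on spherical harmonics of degree $\ell$,
\begin{equation}\label{idea}
U=\exp\Big(-\frac i{2\alpha}\int_\R\log\Big(1+\frac a{\Psi_\ell(c+iu)}\Big)\,|x|^{iu}\,\T_\alpha\,|x|^{-iu}\,du\Big).
\end{equation}
The symbol of $U$ solves a difference equation, which locates its poles and hence gives the range of $p$. For $\alpha\ge1$ it satisfies product-type symbol estimates in the dilation variable and in $\ell$, and this allows us to sum over $\ell$. For $\alpha>1$ we then recover a decomposition like that of \cite{MWY}, into a radial Hilbert transform and a Schur-type remainder. It yields Theorem \ref{thm1} (3).

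Several other ingredients are borrowed. The Mellin diagonalization of the Hardy form is due to Herbst \cite{Herbst} and Yafaev \cite{Yafaev}, and the relativistic Coulomb problem was studied by Mellin methods in \cite{LOR}. Intertwining by Mellin multipliers that solve a difference equation is a standard tool for self-similar Markov semigroups \cite{PS}. Formulas for wave operators in terms of $A$ appear in \cite{KR,DR}.

\subsection{Organization of the paper}
Section \ref{sec-pre} derives the formula for $W_\pm$, and Section \ref{sec-op} gives two boundedness criteria. Sections \ref{sec-low} and \ref{sec-high} treat low and high angular momenta and prove the positive part of Theorem \ref{thm1}. The negative results are proved in Section \ref{sec-counter}, and the applications in Section \ref{sec-app}. Appendix \ref{app} lists the classical multiplier theorems that we use.

\subsection{Notations}
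\begin{itemize}
\item Constants in $\lesssim$ may depend on $n,\alpha,a$, on Lebesgue exponents and weights, on fixed cut-off functions, and on orders of differentiation.
\item $\<\tau\>=(1+|\tau|^2)^{1/2}$, $1/p+1/p'=1$ and $\widehat h(\tau)=\int_\R e^{-i\tau s}h(s)ds$.
\item $\Pi_\ell$ is the projection onto spherical harmonics of degree $\ell$, and $\Lambda=\sum_\ell\ell\,\Pi_\ell$. Thus $-\Delta_\Sph=\Lambda(\Lambda+n-2)$.
\item $\sum_{j\ge0}\varphi_j^2=1$ is a smooth dyadic partition of unity on $\R$ with real $\varphi_j$. Here $\varphi_0$ is supported in $[-2,2]$, and $\varphi_j=\varphi_1(2^{1-j}\cdot)$ is supported in $\{2^{j-1}\le|\tau|\le2^{j+1}\}$ for $j\ge1$.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

\subsection{Logarithmic polar coordinates}
The map $Jf(s,\omega)=e^{ns/2}f(e^s\omega)$ is unitary from $L^2(\R^n)$ onto $L^2(\R\times\Sph)$, and it transforms $A=-i(x\cdot\nabla+n/2)$ into $-i\partial_s$. For bounded $m$ we write $m(A,\Lambda)=\sum_\ell m(A,\ell)\Pi_\ell$. We have
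\begin{equation}\label{norm}
\norm f_{L^p(|x|^\beta dx)}=\norm{e^{ys}Jf}_{L^p(\R\times\Sph)},\qquad y=\frac{n+\beta}p-\frac n2,
\end{equation}
and the same for $L^\infty(\R^n)$ with $y=-n/2$.

A \emph{channel} of degree $\ell$ is a subspace $J^*(L^2(\R)\otimes Y)$, where $Y$ is a normalized spherical harmonic of degree $\ell$. We identify it with $L^2(\R,ds)$. Channels reduce $H_0$, $H$ and $A$. By Bochner's formula \cite[Chapter IV, Theorem 4.1]{SW}, the unitary Fourier transform maps $|x|^{-n/2+i\tau}Y$ to $i^{-\ell}\gamma_\ell(\tau)|\xi|^{-n/2-i\tau}Y$, where
$$
\gamma_\ell(\tau)=2^{i\tau}\,\frac{\Gamma(\frac12(\ell+\frac n2+i\tau))}{\Gamma(\frac12(\ell+\frac n2-i\tau))}.
$$
Hence, in a channel of degree $\ell$,
\begin{equation}\label{diag}
F(H_0)=\gamma_\ell(A)^*F(e^{-\alpha s})\gamma_\ell(A).
\end{equation}
The function $\gamma_\ell$ is unimodular on $\R$ and has no zeros or poles in $|\Im\tau|<\ell+n/2$. By Stirling's formula, as $|\Re\tau|\to\infty$ in any horizontal strip,
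\begin{equation}\label{gamma}
|\gamma_\ell(\tau)|\sim|\tau|^{-\Im\tau},\qquad \frac{\gamma_\ell'(\tau)}{i\gamma_\ell(\tau)}=\log|\tau|+o(1).
\end{equation}
Also $\gamma_{\ell'}(\tau)/\gamma_\ell(\tau)\to i^{\ell'-\ell}$ as $\tau\to+\infty$.

We shall often shift contours. If $m$ is bounded and holomorphic on the closed strip between $\R$ and $\R+iy$, then
\begin{equation}\label{shift}
e^{ys}m(A)h=m(A+iy)(e^{ys}h)\qquad\text{whenever }h,\ e^{ys}h\in L^2(\R).
\end{equation}
For $h\in C_0^\infty$ this is Cauchy's theorem, and the general case follows by density.

Let $q_a(f)=\norm{|D|^{\alpha/2}f}_{L^2}^2+a\norm{|x|^{-\alpha/2}f}_{L^2}^2$ on $\mathcal Q=W^{\alpha/2,2}(\R^n)$. Since $C_0^\infty(\R^n\setminus\{0\})$ is dense in $\mathcal Q$, the form of $H$ is the closure of $q_a$. If $a>a_*$, then $q_a$ is already closed.

\begin{lemma}[cf. \cite{Yafaev}]\label{lem-form}
Let $h$ belong to a channel of degree $\ell$ and put $h_1=e^{-\alpha s/2}h$. Then $h\in\mathcal Q$ if and only if $h_1\in L^2$ and $\int\Psi_\ell(c+i\tau)|\widehat h_1|^2d\tau<\infty$. In this case
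$$
q_a(h)=\frac1{2\pi}\int_\R\big(\Psi_\ell(c+i\tau)+a\big)|\widehat h_1(\tau)|^2d\tau,
$$
and the same formula holds for $q_0$.
\end{lemma}

\begin{proof}
For real $\tau$ we have $|\gamma_\ell(\tau-i\alpha/2)|^2=\Psi_\ell(c+i\tau)$. By \eqref{diag}, $h\in\mathcal Q$ means that $v=e^{-\alpha s/2}\gamma_\ell(A)h\in L^2$, and then $q_0(h)=\norm v_{L^2}^2$. If $v\in L^2$, then \eqref{shift} with $m=1/\gamma_\ell$ gives $h_1=\gamma_\ell(A-i\alpha/2)^{-1}v$. This proves the necessity and the formula. For the converse, apply \eqref{shift} to $h$ with $m(\tau)=e^{-\tau^2/j}\gamma_\ell(\tau)$ and let $j\to\infty$.
\end{proof}

\subsection{The indicial function}
We allow a real index $\lambda\ge0$ in \eqref{Psi} and set
$$
G(\tau,\lambda)=1+\frac a{\Psi_\lambda(c+i\tau)},\qquad g=\log G .
$$
Both are even in $\tau$. In terms of $B(\zeta)=\Gamma(\zeta)/\Gamma(\zeta+\alpha/2)$,
\begin{equation}\label{BB}
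\frac1{\Psi_\lambda(c+i\tau)}=2^{-\alpha}B(\zeta_+)B(\zeta_-),\qquad\zeta_\pm=\frac{\lambda+c\pm i\tau}2 .
\end{equation}
For $\Re\zeta>0$ we have
\begin{equation}\label{beta}
B(\zeta)=\frac1{\Gamma(\alpha/2)}\int_0^1t^{\zeta-1}(1-t)^{\alpha/2-1}dt .
\end{equation}
So $B$ is strictly decreasing and strictly log-convex on $(0,\infty)$, and $|B(\zeta)|<B(\Re\zeta)$ for non-real $\zeta$ with $\Re\zeta>0$.

\begin{lemma}\label{lem-G}
For real $\tau$ we have $G(\tau,\lambda)>0$, except that $G(0,0)=0$ if $a=a_*$. There is an integer $R\ge1$ such that, in the region $|\Im\tau|\le n$, $\max\{|\Re\tau|,\lambda\}\ge R$, we have $|G-1|\le1/2$ and
\begin{equation}\label{g-symbol}
|\partial_\tau^j\partial_\lambda^kg(\tau,\lambda)|\lesssim(|\tau|+\lambda)^{-\alpha-j-k},\qquad j,k\ge0 .
\end{equation}
For fixed $\lambda$ and $j=0,1$, as $\tau\to+\infty$,
\begin{equation}\label{g-asymp}
\partial_\tau^j\big(g(\tau,\lambda)-a\tau^{-\alpha}\big)=O(\tau^{-\alpha-j-\min\{\alpha,1\}}).
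\end{equation}
\end{lemma}

\begin{proof}
By \eqref{BB} and \eqref{beta}, $\Psi_\lambda(c+i\tau)\ge\Psi_0(c)=-a_*$ for real $\tau$, with equality only if $\tau=\lambda=0$. Next, $B(\zeta)=\zeta^{-\alpha/2}(1+O(|\zeta|^{-1}))$ as $\zeta\to\infty$ in $|\arg\zeta|\le3\pi/4$. By Cauchy's estimates this may be differentiated in $|\arg\zeta|\le2\pi/3$. If $R$ is large, then in the stated region $\zeta_\pm$ lie in the smaller sector and $|\zeta_\pm|$ are comparable to $|\tau|+\lambda$. The remaining claims now follow from \eqref{BB}.
\end{proof}

This $R$ is fixed from now on.

\begin{proof}[Proof of Proposition \ref{prop-sigma}]
By the log-convexity of $B$, the function $\Psi_0$ increases strictly from $0$ to $-a_*$ on $[0,c]$. By \eqref{beta}, $|\Psi_\ell(z)|\ge\Psi_0(\Re z)$ for $0\le\Re z\le c$. Thus every $z\in Z$ satisfies $\Psi_0(\Re z)\le|a|$, which proves the first claim.

Now let $a>0$, $\alpha\le4$ and $0\le\Re z\le c$. If $z$ is real, then $\Psi_\ell(z)\ge0$. Otherwise $\Re\zeta_\pm\ge0$ and $\Im\zeta_+=-\Im\zeta_-\ne0$. An argument of $\Psi_\ell(z)$ is then
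$$
\sum_\pm\int_0^{\alpha/2}\Im\frac{\Gamma'}\Gamma(\zeta_\pm+x)\,dx,\qquad\text{where}\quad\Im\frac{\Gamma'}\Gamma(\zeta)=\sum_{j\ge0}\frac{\Im\zeta}{|\zeta+j|^2}.
$$
The two integrals have opposite signs. Extending them to $[0,2]$ shows that each has modulus at most $|\arg\zeta_\pm+\arg(\zeta_\pm+1)|<\pi$. Hence $\Psi_\ell(z)\notin(-\infty,0)$.
\end{proof}

\subsection{A stationary formula for the wave operators}
For $|\Im\tau|<\alpha/2$ and $\lambda\ge0$, define
\begin{equation}\label{theta}
\theta(\tau,\lambda)=-\frac1{2\alpha}\int_\R g(u,\lambda)\Big(\tanh\frac{\pi(\tau-u)}\alpha+\tanh\frac{\pi u}\alpha\Big)du,\qquad w=e^{i\theta}.
\end{equation}
The bracket decays exponentially in $u$, and $g$ has at most a logarithmic singularity. So $\theta$ is holomorphic in $\tau$. It is odd in $\tau$ and real on $\R$. Hence
$$
U:=w(A,\Lambda)
$$
is unitary. For $\alpha>1$ the second term in the bracket integrates to zero, which gives \eqref{idea}. We write $w_\ell=w(\cdot,\ell)$, and likewise for the other symbols. Differentiating \eqref{theta}, we get
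\begin{equation}\label{eta}
\eta:=\frac{\partial_\tau w}{iw}=\partial_\tau\theta=-E*g,\qquad E(\tau)=\frac\pi{2\alpha^2\cosh^2(\pi\tau/\alpha)},\qquad\int_\R E=\frac1\alpha .
\end{equation}

\begin{lemma}\label{lem-w}
Each $w_\ell$ extends meromorphically to $\C$, and
\begin{gather}
w_\ell(\tau+i\alpha/2)=G_\ell(\tau)\,w_\ell(\tau-i\alpha/2),\qquad w_\ell(\tau)\overline{w_\ell(\overline\tau)}=1,\label{FE}\\
|w_\ell(\tau-i\alpha/2)|^2=1/G_\ell(\tau)\quad\text{for }\tau\in\R.\label{modulus}
\end{gather}
If $(a,\ell)\ne(a_*,0)$, then $w_\ell$ and $1/w_\ell$ are bounded on the strip $|\Im\tau|\le\alpha/2$. If $(a,\ell)=(a_*,0)$, then $w_\ell$ has a pole at $-i\alpha/2$, a zero at $i\alpha/2$, and no other zero or pole in this strip.
\end{lemma}

\begin{proof}
We have $\tanh(x\pm i\pi/2)=\coth x$. By the Plemelj formula, $\theta_\ell$ extends continuously to the points $\tau\pm i\alpha/2$ with $\tau\in\R$ and $G_\ell(\tau)\ne0$. The two boundary values have the same real part, and their imaginary parts are $\mp g_\ell(\tau)/2$. This gives \eqref{modulus}, and the first identity in \eqref{FE} for such $\tau$. Moreover, with $\ep=\alpha/2-|y|>0$,
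$$
\Big|\Im\tanh\frac{\pi(x+iy)}\alpha\Big|=\frac{\sin(2\pi\ep/\alpha)}{\cosh(2\pi x/\alpha)-\cos(2\pi\ep/\alpha)}\lesssim\frac\ep{x^2+\ep^2}.
$$
So $|\Im\theta_\ell(x+iy)|$ is dominated by the Poisson integral of $|g_\ell|$ at $x+i\ep$.

If $(a,\ell)\ne(a_*,0)$, then $g_\ell$ is bounded, and therefore so are $w_\ell^{\pm1}$ on the strip. By Morera's theorem, the first identity in \eqref{FE} continues $w_\ell$ meromorphically from one strip of width $\alpha$ to the next.

If $(a,\ell)=(a_*,0)$, the same continuation works away from $i\alpha(\frac12+\Z)$. Here $|g_0(u)|\lesssim1+\log|(u+i)/u|$, and the Poisson integral of the right side at $z$ is $1+\log|(z+i)/z|$. Hence $w_0=O(|\tau\mp i\alpha/2|^{-C})$ near $\pm i\alpha/2$ inside the strip. By \eqref{FE}, a bound of the same form holds in full punctured neighborhoods. So these singularities are not essential, and \eqref{modulus} shows that $-i\alpha/2$ is a pole.

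The second identity in \eqref{FE} holds on $\R$, hence everywhere. It gives the zero at $i\alpha/2$.
\end{proof}

\begin{proposition}\label{prop-U}
For all $0<\alpha<n$ and $a\ge a_*$, we have $H=UH_0U^*$.
\end{proposition}

\begin{proof}
Let $a>a_*$ and work in a channel of degree $\ell$. For $h\in\mathcal Q$, \eqref{shift} gives $e^{-\alpha s/2}U^{\pm1}h=w_\ell(A-i\alpha/2)^{\pm1}h_1$. By Lemmas \ref{lem-form} and \ref{lem-w}, $U$ maps the form domain in the channel onto itself. By \eqref{modulus},
$$
\big(\Psi_\ell(c+i\tau)+a\big)|w_\ell(\tau-i\alpha/2)|^2=\Psi_\ell(c+i\tau).
$$
Thus $q_a(Uh)=q_0(h)$, which proves the claim for $a>a_*$.

Now let $a\downarrow a_*$. The forms $q_a$ decrease to the closable form $q_{a_*}$, so the operators converge in the strong resolvent sense \cite[Theorem VIII.3.11]{Kato}. For $a<0$, the function $|g|$ is dominated on $\R$ by its value at $a=a_*$. Hence \eqref{theta} converges pointwise on $\R$, and $U$, $U^*$ converge strongly. The identity $(H+1)^{-1}=U(H_0+1)^{-1}U^*$ therefore persists at $a=a_*$.
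\end{proof}

Let $\alpha\ge1$. By \eqref{g-asymp} and \eqref{eta}, $\eta(\tau,\lambda)+a_1/\tau$ is integrable near $\tau=+\infty$. So we may define the \emph{phase shift}
\begin{equation}\label{delta}
\delta(\lambda)=\lim_{\tau\to+\infty}\big(\theta(\tau,\lambda)+a_1\log\tau\big).
\end{equation}
For $\alpha>1$, \eqref{theta} gives
\begin{equation}\label{delta2}
\delta(\lambda)=-\frac1{2\alpha}\int_\R g(u,\lambda)\,du .
\end{equation}

\begin{proposition}\label{prop-W}
Let $1\le\alpha<n$. The limits \eqref{def-wave} exist, and
\begin{equation}\label{stationary}
W_\pm=Ue^{\mp i\delta(\Lambda)}|D|^{\pm ia_1}.
\end{equation}
In particular, $W_\pm$ are unitary and satisfy \eqref{intertwine}.
\end{proposition}

\begin{proof}
It suffices to work in one channel. Put $A_t=t^{-1}e^{itH_0}Ae^{-itH_0}$. By \eqref{diag}, $A_t=t^{-1}A+\alpha H_0$ on $\gamma_\ell(A)^*C_0^\infty(\R)$, which is a core for $H_0$. Hence $A_t\to\alpha H_0$ in the strong resolvent sense as $|t|\to\infty$. We have
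$$
|t|^{\mp ia_1}e^{itH_0}U^*e^{-itH_0}=\psi_t(A_t),\qquad\psi_t(x)=|t|^{\mp ia_1}e^{-i\theta_\ell(tx)}.
$$
The functions $\psi_t$ are unimodular. As $t\to\pm\infty$, they converge to $\psi(x)=e^{\mp i\delta(\ell)}x^{\pm ia_1}$ uniformly on compact subsets of $(0,\infty)$. If $f=\phi(\alpha H_0)f$ with $\phi\in C_0^\infty((0,\infty))$, it follows that
$$
\psi_t(A_t)f=(\psi_t\phi)(A_t)f+o(1)=(\psi\phi)(A_t)f+o(1)\longrightarrow\psi(\alpha H_0)f .
$$
Such $f$ are dense, and $\psi(\alpha H_0)=e^{\mp i\delta(\ell)}|D|^{\pm ia_1}$. Multiply by $U$ on the left and use $Ue^{itH_0}U^*=e^{itH}$.
\end{proof}

\begin{remark}
For $\alpha=2$ we have $\Psi_\ell(c+iu)=\nu^2+u^2$ with $\nu=\ell+\frac{n-2}2$. Then \eqref{delta2} gives the classical phase shift $\frac\pi2(\nu-\sqrt{\nu^2+a})$.
\end{remark}

\section{Boundedness of some dilation invariant operators}\label{sec-op}

\subsection{Multipliers on the cylinder}
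The following lemma is a variant of the Marcinkiewicz theorem. We include the standard proof.

\begin{lemma}\label{lem-mult}
Let $y\in\R$, $1\le p\le\infty$ and $\ep\ge0$, with $\ep>0$ if $p\in\{1,\infty\}$. For $\lambda\in\{0,\dots,R-1\}\cup[R,\infty)$, let $m(\cdot,\lambda)$ be holomorphic and uniformly bounded on the closed strip between $\R$ and $\R+iy$, and let $m$ be smooth for $\lambda\ge R$. Assume that, on the line $\Im\tau=y$,
\begin{equation}\label{symbol}
|\partial_\tau^j\partial_\lambda^km(\tau,\lambda)|\le M\<\tau\>^{-\ep-j}\<\lambda\>^{-\ep-k},\qquad0\le j,k\le n+2,
\end{equation}
where only $k=0$ is required for $\lambda<R$. Then, for $f\in L^2(\R^n)$,
$$
\norm{e^{ys}Jm(A,\Lambda)f}_{L^p}\lesssim M\norm{e^{ys}Jf}_{L^p}.
$$
\end{lemma}

\begin{proof}
By truncation and Fatou's lemma we may assume that $Jf$ has compact support. By \eqref{shift}, it is then enough to bound $m(A+iy,\Lambda)$ on $L^p(\R\times\Sph)$. Choose a smooth $\chi$ that vanishes near $(-\infty,R]$ and equals $1$ on $[R+1,\infty)$, and $\chi_0\in C_0^\infty((-1,1))$ with $\chi_0(0)=1$. The function
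$$
\widetilde m(\tau,\lambda)=\chi(\lambda)m(\tau+iy,\lambda)+\sum_{\ell=0}^R\chi_0(\lambda-\ell)m(\tau+iy,\ell)
$$
defines the same operator and satisfies \eqref{symbol} on $\R^2$, with a constant $\lesssim M$.

Cut $\widetilde m$ off smoothly to a slightly enlarged support of $\varphi_j(\tau)\varphi_k(\lambda)$, and expand it in a Fourier series on $[-2^j\pi,2^j\pi]\times[-2^k\pi,2^k\pi]$. We obtain
$$
\widetilde m(A,\Lambda)=\sum_{\mu,\nu\in\Z}\ \sum_{j,k\ge0}c_{jk}^{\mu\nu}Q_{jk}^{00}Q_{jk}^{\mu\nu},\qquad|c_{jk}^{\mu\nu}|\lesssim\frac{M2^{-\ep(j+k)}}{\<\mu\>^{n+2}\<\nu\>^{n+2}},
$$
where $Q_{jk}^{\mu\nu}=e^{i\mu2^{-j}A}\varphi_j(A)\,e^{i\nu2^{-k}\Lambda}\varphi_k(\Lambda)$. By Theorem \ref{thm-sphere} (2), $\norm{Q_{jk}^{\mu\nu}}_{L^p\to L^p}\lesssim\<\nu\>^n$ for $1\le p\le\infty$. This settles the case $\ep>0$.

Let $\ep=0$ and $1<p<\infty$. For any signs $r_j,r_k'$, the operator $\sum_{j,k}r_jr_k'Q_{jk}^{\mu\nu}$ is the product of a multiplier on $\R$ and a multiplier on $\Sph$. By Theorems \ref{thm-euclid} and \ref{thm-sphere}, its norm is $O(\<\mu\>\<\nu\>^n)$. Khintchine's inequality for double Rademacher series gives
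$$
\Big\|\Big(\sum_{j,k}|Q_{jk}^{\mu\nu}u|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\<\mu\>\<\nu\>^n\norm u_{L^p}.
$$
Using this for $p$ and for $p'$, together with the Cauchy--Schwarz and H\"older inequalities, we get
$$
\sum_{j,k}|c_{jk}^{\mu\nu}|\,|\<Q_{jk}^{\mu\nu}u,Q_{jk}^{00}v\>|\lesssim M\<\mu\>^{-2}\<\nu\>^{-2}\norm u_{L^p}\norm v_{L^{p'}}.
$$
It remains to sum over $\mu$ and $\nu$.
\end{proof}

\subsection{Radial Hilbert transforms}
For $b>0$ let $\T_b=\tanh(\pi A/b)$. The identity $\int_0^\infty\frac{\sin\tau s}{\sinh(bs/2)}ds=\frac\pi b\tanh\frac{\pi\tau}b$ gives
\begin{equation}\label{Tb}
\T_bf(r\omega)=\frac{ib}\pi\pv\int_0^\infty\frac{(r\rho)^{(b-n)/2}}{r^b-\rho^b}f(\rho\omega)\rho^{n-1}d\rho .
\end{equation}
This operator is unbounded on $L^\infty$. Boundedness is restored by a frequency cut-off combined with a little angular smoothing.

\begin{lemma}\label{lem-hilbert}
Let $\ep>0$, and let $m$ be a bounded function with $|m^{(k)}(\lambda)|\lesssim\lambda^{-\ep-k}$ for $\lambda\ge R$ and all $k\ge0$. Then $m(\Lambda)\in\B(L^\infty)$, and $m(\Lambda)\T_{2n}\phi(|D|)\in\B(L^\infty)$ for every $\phi\in C_0^\infty((0,\infty))$.
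\end{lemma}

\begin{proof}
Write $m(\Lambda)=\sum_kS_k$ with $S_k=(\varphi_k^2m)(\Lambda)$. Each $S_k$ has finite rank, and Theorem \ref{thm-sphere} (2) applies for large $k$. So on $L^\infty(\Sph)$ we have
\begin{equation}\label{Sk}
\norm{S_k}+4^{-k}\norm{\Delta_\Sph S_k}\lesssim2^{-\ep k}.
\end{equation}
This proves the first claim.

Let $f\in L^2$ with $\norm f_{L^\infty}\le1$, and put $u=\phi(|D|)f$ and $v=\Delta^{-1}u$. Both are convolutions of $f$ with Schwartz functions, so $u,\nabla u,v,\nabla v$ are $O(1)$. Fix $k$ and $\omega$, and set $F(\rho)=2^{\ep k}(S_ku)(\rho\omega)$. Writing $u=\Delta v$ in polar coordinates and using \eqref{Sk}, we find
$$
|F|+|F'|\lesssim1,\qquad F=F_1'+F_2,\qquad|F_1|\lesssim1,\qquad|F_2(\rho)|\lesssim\rho^{-1}+4^k\rho^{-2},
$$
where $F_1(\rho)=2^{\ep k}(S_k\partial_\rho v)(\rho\omega)$.

For $b=2n$, subtract $\frac i\pi(r-\rho)^{-1}\mathbf 1_{\{|r-\rho|<r/2\}}$ from the kernel in \eqref{Tb}, taken with respect to $d\rho$. The difference is homogeneous of degree $-1$. For $r=1$ it is bounded, and it is $O(\rho^{-1-n/2})$ at infinity. Hence
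$$
2^{\ep k}|(\T_{2n}S_ku)(r\omega)|\lesssim1+\Big|\pv\int_{|x|<r/2}F(r-x)\frac{dx}x\Big| .
$$
The part of the integral with $|x|\le1$ is $O(1)$, because $F'$ is bounded. If $r\le4^k$, the remaining part is $O(k)$. If $r>4^k$, the remaining part is $O(1)$: we integrate $F_1'$ by parts, and we use $|F_2(r-x)|\lesssim1/r$. Thus $\norm{\T_{2n}S_ku}_{L^\infty}\lesssim(1+k)2^{-\ep k}$, which is summable in $k$.
\end{proof}

\section{Low angular momentum estimate}\label{sec-low}
In this section $0<\alpha<n$, and constants may depend on $\ell$.

\begin{proposition}\label{prop-low}
The following statements hold.
\begin{itemize}
\item[(1)] Each $w_\ell$ has no pole in $\sigma-n/2<\Im\tau<n/2$ and no zero in $-n/2<\Im\tau<n/2-\sigma$. If $Z=\emptyset$, it has no pole on the line $\Im\tau=-n/2$ either.
\item[(2)] In the region $|\Im\tau|\le n$, $|\Re\tau|\ge2R$, the functions $w_\ell^{\pm1}$ are bounded, and
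\begin{equation}\label{eta-low}
|\eta_\ell^{(j)}(\tau)|\lesssim\<\tau\>^{-\alpha-j},\qquad j\ge0 .
\end{equation}
\item[(3)] If $\sigma>0$, then some $w_\ell$ has a pole $\tau_1$ with $\Im\tau_1=\sigma-n/2$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The function $G_\ell$ is holomorphic in $|\Im\tau|<c$. By the definition of $\sigma$ and by evenness, $1/G_\ell=\Psi_\ell/(\Psi_\ell+a)$ is holomorphic in $|\Im\tau|<c-\sigma$. If $Z=\emptyset$, it is holomorphic on $|\Im\tau|\le c$.

Lemma \ref{lem-w} covers the strip $|\Im\tau|\le\alpha/2$; note that $\sigma-n/2=-\alpha/2$ when $a=a_*$. For $\Im\tau>\alpha/2$ and $\Im\tau<-\alpha/2$, respectively, we use repeatedly
$$
w_\ell(\tau)=G_\ell(\tau-i\alpha/2)\,w_\ell(\tau-i\alpha),\qquad w_\ell(\tau)=\frac{w_\ell(\tau+i\alpha)}{G_\ell(\tau+i\alpha/2)} .
$$
Since $c+\alpha/2=n/2$, this proves the claims about poles. The claim about zeros follows from the second identity in \eqref{FE}.

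(2) For $|y|\le n$, let $\mathcal C_y$ be the polygonal path through $-\infty+iy$, $-R+iy$, $-R$, $R$, $R+iy$, $+\infty+iy$. Consider
$$
-\int_{\mathcal C_y}E(\tau-u)g_\ell(u)\,du,\qquad|\Re\tau|>R,\quad|\Im\tau-y|<\alpha/2 .
$$
The poles of $E(\tau-\cdot)$ are the points $\tau+i\alpha(\frac12+\Z)$. By Lemma \ref{lem-G} and Cauchy's theorem, the integrals for different $y$ agree wherever both are defined. By \eqref{eta}, they continue $\eta_\ell$ holomorphically.

Take $y=\Im\tau$, differentiate $j$ times, and integrate by parts $j$ times on the two rays. The bounded part of the path and the boundary terms contribute $O(e^{-2\pi|\Re\tau|/\alpha})$. The rays contribute $O(\<\tau\>^{-\alpha-j})$, by \eqref{g-symbol} and the exponential decay of $E$. This proves \eqref{eta-low}. Since $|w_\ell|=1$ on $\R$, integrating $\eta_\ell$ along vertical segments bounds $w_\ell^{\pm1}$.

(3) If $a=a_*$, this is contained in Lemma \ref{lem-w}. Otherwise $0<\sigma<c$, and $G_\ell(\tau_0)=0$ for some $\ell$ and some $\tau_0$ with $\Im\tau_0=\sigma-c$. By (1), $w_\ell$ does not vanish at $\tau_0+i\alpha/2$. By \eqref{FE}, $\tau_1=\tau_0-i\alpha/2$ is a pole.
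\end{proof}

\section{High angular momentum estimate}\label{sec-high}

\begin{proposition}\label{prop-high}
Let $0<\alpha<n$. For $\lambda\ge R$, the function $\theta(\cdot,\lambda)$ extends holomorphically to $|\Im\tau|\le n$. Uniformly in this region, $|\Im\theta|\lesssim1$ and
\begin{equation}\label{eta-high}
|\partial_\tau^j\partial_\lambda^k\eta(\tau,\lambda)|\lesssim(|\tau|+\lambda)^{-\alpha-j-k},\qquad j,k\ge0 .
\end{equation}
If $\alpha\ge1$, then in addition
\begin{equation}\label{w-high}
|\partial_\tau^j\partial_\lambda^kw|\lesssim\<\tau\>^{-j}\lambda^{-k}\quad(j,k\ge0),\qquad|\delta^{(k)}(\lambda)|\lesssim\lambda^{1-\alpha-k}\quad(k\ge1).
\end{equation}
For $\alpha>1$ the last bound also holds with $k=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-G}, the formula $\eta(\tau,\lambda)=-\int_\R E(u)g(\tau-u,\lambda)du$ continues $\eta$, and hence $\theta$, to the strip. The bound \eqref{eta-high} follows from \eqref{g-symbol} and the inequality $(|\tau-u|+\lambda)^{-1}\lesssim\<u\>(|\tau|+\lambda)^{-1}$. Since $\theta$ is real on $\R$, we get $|\Im\theta|\lesssim1$.

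Since $\theta(0,\lambda)=0$, integration of \eqref{eta-high} gives $|\partial_\lambda^k\theta|\lesssim\lambda^{1-\alpha-k}$ for $k\ge1$. It also shows that $\partial_\lambda^k\theta$ converges uniformly in $\lambda$ as $\tau\to+\infty$. This proves the bound for $\delta^{(k)}$; for $k=0$ and $\alpha>1$ use \eqref{delta2}. Finally, if $\alpha\ge1$ and $j+k\ge1$, we have shown that $|\partial_\tau^j\partial_\lambda^k\theta|\lesssim\<\tau\>^{-j}\lambda^{-k}$. The chain rule gives the bound for $w$.
\end{proof}

\begin{proof}[Proof of the boundedness statements in Theorem \ref{thm1}]
Let $1<p<\infty$ and $-n<\beta<n(p-1)$. By \eqref{w-high} and Theorems \ref{thm-euclid} and \ref{thm-sphere}, the operators $e^{\pm i\delta(\Lambda)}$ and $|D|^{\pm ia_1}$ are bounded on $L^p(|x|^\beta dx)$. So \eqref{stationary} gives
\begin{equation}\label{equiv}
W_\pm\in\B(L^p(|x|^\beta dx))\quad\Longleftrightarrow\quad U\in\B(L^p(|x|^\beta dx)).
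\end{equation}
If $(n+\beta)/p>\sigma$, the number $y$ in \eqref{norm} lies in $(\sigma-n/2,n/2)$. By Propositions \ref{prop-low} and \ref{prop-high}, $w$ satisfies the hypotheses of Lemma \ref{lem-mult} with $\ep=0$. This proves the sufficiency in (2). The sufficiency in (1) follows by taking $\beta=0$ and by duality.

For (3), let $\alpha>1$ and $Z=\emptyset$. We decompose
\begin{equation}\label{structure}
U=\cos\delta(\Lambda)+i\sin\delta(\Lambda)\,\T_{2n}+m(A,\Lambda),
\end{equation}
where, for either choice of sign,
$$
m(\tau,\lambda)=\big(w(\tau,\lambda)-e^{\pm i\delta(\lambda)}\big)-i\sin\delta(\lambda)\Big(\tanh\frac{\pi\tau}{2n}\mp1\Big).
$$
Let $-n/2\le\Im\tau\le0$, and choose the sign so that $\pm\Re\tau\ge0$. If $\lambda\ge R$, then
$$
w=e^{\pm i\delta}e^{i\Theta},\qquad\Theta(\tau,\lambda)=-\int_0^{\pm\infty}\eta(\tau+u,\lambda)\,du,
$$
and \eqref{eta-high} gives $|\partial_\tau^j\partial_\lambda^k\Theta|\lesssim(|\tau|+\lambda)^{1-\alpha-j-k}$ for all $j,k\ge0$. Together with \eqref{w-high}, this yields \eqref{symbol} for $m$ with $\ep=(\alpha-1)/2$. For each $\ell<R$, the same argument applies when $|\Re\tau|\ge2R$, by \eqref{eta-low}. On the remaining compact set $m(\cdot,\ell)$ is holomorphic, by Proposition \ref{prop-low} (1).

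Lemma \ref{lem-mult} with $y=-n/2$ now gives $m(A,\Lambda)\in\B(L^\infty)$. Lemma \ref{lem-hilbert} applies to $\cos\delta-1$ and to $\sin\delta$. Hence \eqref{structure} shows that $W_\pm\phi(|D|)=e^{\mp i\delta(\Lambda)}U\phi(|D|)\in\B(L^\infty)$. Since $W_\pm$ commute with dilations, the bound is uniform in $L$.
\end{proof}

\section{Counterexamples}\label{sec-counter}

\subsection{Failure for $p\ge n/\sigma$}
\begin{lemma}\label{lem-pole}
Let $y<0$, $1<q<\infty$, $v\in L^2(\R)$ and $e^{ys}v\in L^q(\R)$. If $\widehat v$ is the restriction to $\R$ of a meromorphic function on $\C$, then this function has no pole in $y\le\Im\tau<0$.
\end{lemma}

\begin{proof}
The Fourier integral of $v$ is holomorphic in $y<\Im\tau<0$ and has the $L^2$ boundary value $\widehat v$ on $\R$. So it coincides with the meromorphic function. By H\"older's inequality it is $O((\Im\tau-y)^{-1/q'})$ near the lower edge, and this excludes poles on that edge.
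\end{proof}

Let $1<p<\infty$ and $0<(n+\beta)/p\le\sigma$. Take $\ell$ and $\tau_1$ from Proposition \ref{prop-low} (3), and $h\in C_0^\infty(\R)$ with $\widehat h(\tau_1)\ne0$. With $y$ as in \eqref{norm} we have $y\le\Im\tau_1<0$. By Lemma \ref{lem-pole}, $e^{ys}w_\ell(A)h\notin L^p$. In view of \eqref{equiv}, this proves the necessity in Theorem \ref{thm1} (2), and in (1) for $1<p<\infty$.

The same pole restricts the functions of $H$.

\begin{proposition}\label{prop-sharp}
Let $0<\alpha<n$, $\sigma>0$, $1<p<\infty$ and $n/\sigma\le q<\infty$. If $F$ is bounded and continuous and $F(H)\in\B(L^p,L^q)$, then $s\mapsto F(e^{-\alpha s})$ is an exponential polynomial.
\end{proposition}

\begin{proof}
Take $\ell$ and $\tau_1$ as above and put $m=w_\ell/\gamma_\ell$. By Proposition \ref{prop-low} and \eqref{gamma}, in the strip $|\Im\tau|\le n/2$ the function $m$ grows at most polynomially and has finitely many poles $\tau_j$. One of them is $\tau_1$.

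Let $h\in C_0^\infty(\R)$ be such that $\widehat h$ vanishes at each $\tau_j$ to the order of the pole. Let $f=m(A)h$, regarded as an element of a channel of degree $\ell$. Shifting the contour to $\Im\tau=\pm n/2$ gives $|f(x)|\lesssim\min\{1,|x|^{-n}\}$. So $f\in L^p$, and hence $F(H)f\in L^q$. By \eqref{diag} and Proposition \ref{prop-U},
$$
F(H)f=m(A)\big(F(e^{-\alpha s})h\big).
$$
Lemma \ref{lem-pole} therefore forces $\int e^{-i\tau_1s}F(e^{-\alpha s})h(s)ds=0$. This linear functional of $h$ vanishes on the common kernel of finitely many functionals $\int s^ke^{-i\tau_js}h(s)ds$. So it is a linear combination of them.
\end{proof}

\subsection{Failure on $L^1$ and $L^\infty$}
We now finish the proof of Theorem \ref{thm1}. Since $W_-f=\overline{W_+\overline f}$, and by duality, it suffices to show that $W_+$ is unbounded on $L^1$ and on $L^\infty$.

Fix $\ell\ge R$. If $\alpha>1$, choose it so that $0<|\delta(\ell)|<\pi$. This is possible because $g$ has constant sign in \eqref{delta2}, and $\delta(\ell)\to0$ as $\ell\to\infty$. By \eqref{diag} and \eqref{stationary}, in a channel of degree $\ell$ we have
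$$
W_+=e^{-ia_1s}m(A),\qquad m(\tau)=e^{-i\delta(\ell)}\,w_\ell(\tau-a_1)\,\frac{\gamma_\ell(\tau)}{\gamma_\ell(\tau-a_1)} .
$$
By \eqref{gamma}, \eqref{delta} and Proposition \ref{prop-high}, $m$ is bounded and holomorphic on $|\Im\tau|\le n/2$. For $|y|\le n/2$ it satisfies
$$
m(\tau+iy)=\begin{cases}1+o(1),&\tau\to+\infty,\\ e^{-2i\delta(\ell)}|\tau|^{2ia_1}+o(1),&\tau\to-\infty.\end{cases}
$$
Suppose that $W_+$ is bounded on $L^1$ or on $L^\infty$. By \eqref{norm}, \eqref{shift} and Theorem \ref{thm-euclid} (3), one of the functions $m(\cdot\pm in/2)$ is the Fourier transform of a finite measure $\mu$. By dominated convergence, its means over $[0,T]$ and over $[-T,0]$ both tend to $\mu(\{0\})$ as $T\to\infty$. The first mean tends to $1$. The second equals
$$
\frac{e^{-2i\delta(\ell)}T^{2ia_1}}{1+2ia_1}+o(1),
$$
which does not tend to $1$. This contradiction completes the proof of Theorem \ref{thm1}. \qed

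\subsection{Failure for $\alpha<1$}
\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $X\ne0$.

\emph{Step 1: Reduction to one dimension.} Some component $X_0$ of $X$, from a channel of degree $\ell'$ to a channel of degree $\ell$, is non-zero. With $y=n/p-n/2$ it satisfies
\begin{equation}\label{X0}
|\<X_0u,v\>|\lesssim\norm{e^{ys}u}_{L^p(\R)}\norm{e^{-ys}v}_{L^{p'}(\R)} .
\end{equation}
By \eqref{diag} and Proposition \ref{prop-U}, the operator $\gamma_\ell(A)w_\ell(A)^*X_0\gamma_{\ell'}(A)^*$ commutes with $\exp(ite^{-\alpha s})$ for all $t$. Since $s\mapsto e^{-\alpha s}$ is injective, it is the multiplication by a non-zero function $b\in L^\infty(\R)$. Thus
$$
X_0=w_\ell(A)\gamma_\ell(A)^*\,b\,\gamma_{\ell'}(A).
$$
Conjugating $X_0$ by a translation in $s$ translates $b$ and preserves \eqref{X0} with the same constant. So we may convolve $b$ with a test function, and assume that $b$ is Lipschitz and $b(0)=1$.

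\emph{Step 2: Test functions.} Fix $\kappa\in(\frac{1+\alpha}2,1)$, and $\psi$ with $\widehat\psi\in C_0^\infty((-1,1))$ and $\norm\psi_{L^2}=1$. Let $T\to\infty$ and put
$$
L=T^\kappa,\qquad f_T(s)=L^{1/2}e^{iTs}\psi\big(L(s-\log T)\big).
$$
Let $(u,v)=(f_T,w_\ell(A)f_T)$ if $p<2$, and $(u,v)=(w_\ell(A)^*f_T,f_T)$ if $p>2$. In both cases $v=w_\ell(A)u$, and $\widehat u$ is supported in $[T-L,T+L]$.

For a smooth real function $\Theta$ we have $e^{-i\Theta(A)}se^{i\Theta(A)}=s-\Theta'(A)$. By \eqref{eta-low} and \eqref{gamma}, it follows that
\begin{equation}\label{concentration}
\norm{(s-\log T)u}_{L^2}+\norm{(s-\log T)v}_{L^2}+\norm{s\,\gamma_{\ell'}(A)u}_{L^2}\longrightarrow0 .
\end{equation}
Hence $b\gamma_{\ell'}(A)u=\gamma_{\ell'}(A)u+o(1)$ in $L^2$, and so $X_0u=i^{\ell'-\ell}v+o(1)$.

By \eqref{concentration}, restricting $u$ and $v$ to $|s-\log T|\le1$ changes them by $o(1)$ in $L^2$. On this interval the two weights in \eqref{X0} cancel up to a constant. Therefore, for large $T$,
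\begin{equation}\label{lower}
1\lesssim\norm u_{L^p}\norm v_{L^{p'}} .
\end{equation}

\emph{Step 3: Dispersion.} By \eqref{g-asymp} and \eqref{eta}, $\theta_\ell''(\tau)=a\tau^{-1-\alpha}(1+o(1))$ as $\tau\to+\infty$. Van der Corput's lemma gives
$$
\norm{w_\ell(A)^{\pm1}f_T}_{L^\infty}\lesssim L^{-1/2}T^{(1+\alpha)/2}=o(L^{1/2}).
$$
Interpolating with the $L^2$-norm, we get $\norm{w_\ell(A)^{\pm1}f_T}_{L^q}=o(L^{1/2-1/q})$ for $q=\max\{p,p'\}>2$. On the other hand, $\norm{f_T}_{L^{q'}}\lesssim L^{1/q-1/2}$. So the right side of \eqref{lower} tends to zero, a contradiction.
\end{proof}

\section{Applications}\label{sec-app}
Let $1\le\alpha<n$ and $n/(n-\sigma)<p,q<n/\sigma$. By Theorem \ref{thm1} and \eqref{intertwine}, every bounded Borel function $F$ satisfies
\begin{equation}\label{transfer}
C^{-1}\norm{F(H_0)}_{L^p\to L^q}\le\norm{F(H)}_{L^p\to L^q}\le C\norm{F(H_0)}_{L^p\to L^q},
\end{equation}
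with $C$ independent of $F$.

\subsection{Decay estimates for the propagator}
\begin{theorem}\label{thm-decay}
Let $1\le\alpha<n$ and $0\ne\phi\in C_0^\infty((0,\infty))$. Put $d=n$ if $\alpha>1$, and $d=n-1$ if $\alpha=1$. Assume either that $2\le q<n/\sigma$, or that $q=\infty$, $\alpha>1$ and $Z=\emptyset$. Then, for $L>0$ and $t\ne0$,
\begin{equation}\label{decay1}
\norm{e^{-itH}\phi(L^{-\alpha}H)}_{L^{q'}\to L^q}\lesssim\big(L^n(1+L^\alpha|t|)^{-d/2}\big)^{1-2/q}.
\end{equation}
If in addition $\alpha>2$, then
\begin{equation}\label{decay2}
\norm{e^{-itH}}_{L^{q'}\to L^q}\lesssim|t|^{-\frac n\alpha(1-\frac2q)} .
\end{equation}
Conversely, if $\sigma>0$ and $n/\sigma\le q\le\infty$, then neither operator belongs to $\B(L^{q'},L^q)$.
\end{theorem}

\begin{proof}
The Hessian of $|\xi|^\alpha$ has rank $d$ for $\xi\neq0$. So stationary phase (see \cite[Chapter VIII]{Stein}), scaling and interpolation with $L^2$ give \eqref{decay1} for $H_0$. For $q<n/\sigma$ we apply \eqref{transfer}.

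For $q=\infty$, choose a real $\phi_1\in C_0^\infty((0,\infty))$ with $\phi_1(r)=1$ whenever $\phi(r^\alpha)\ne0$. With $W_L=W_+\phi_1(|D|/L)$ we have
$$
e^{-itH}\phi(L^{-\alpha}H)=W_L\,e^{-itH_0}\phi(L^{-\alpha}H_0)\,W_L^* .
$$
By Theorem \ref{thm1} (3), $W_L$ is bounded on $L^\infty$ and $W_L^*$ is bounded on $L^1$, uniformly in $L$. This proves \eqref{decay1}. If $\alpha>2$ and $q>2$, summation over $L\in2^\Z$ gives \eqref{decay2}; the case $q=2$ is trivial.

Neither $\exp(-ite^{-\alpha s})$ nor a non-zero function of compact support is an exponential polynomial. So the last claim follows from Proposition \ref{prop-sharp} when $q<\infty$. The case $q=\infty$ reduces to this one by interpolation with $L^2$.
\end{proof}

By Proposition \ref{prop-sigma}, for $2<\alpha\le4$ the estimate \eqref{decay2} with $q=\infty$ holds if $a>0$ and fails if $a<0$. We do not decide the endpoint $q=\infty$ when $\alpha=1$ and $a>0$, or when $\sigma=0$ and $Z\ne\emptyset$.

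\subsection{Spectral multipliers}
\begin{theorem}\label{thm-mult}
Let $0<\alpha<n$ and $n/(n-\sigma)<p<n/\sigma$.
\begin{itemize}
\item[(1)] If $\alpha\ge1$, then $F(H)\in\B(L^p)$ if and only if $F(H_0)\in\B(L^p)$. In particular, for $\nu>n/2$ and $0\ne\phi\in C_0^\infty((0,\infty))$,
$$
\norm{F(H)}_{L^p\to L^p}\lesssim\sup_{t>0}\norm{\phi\,F(t\,\cdot)}_{W^{\nu,2}(\R)} .
$$
\item[(2)] For every $\alpha$, with $N=4n+10$,
$$
\norm{F(H)}_{L^p\to L^p}\lesssim\max_{0\le k\le N}\ \sup_{r>0}\,r^k|F^{(k)}(r)| .
$$
\end{itemize}
The range of $p$ is optimal when $\sigma>0$: for every other $p\in[1,\infty]$ and every $t>0$, we have $e^{-tH}\notin\B(L^p)$.
\end{theorem}

\begin{remark}
Part (1) also shows that, in this range of $p$, the Bochner--Riesz problem for $H$ is equivalent to the Euclidean one. The value of $N$ in (2) is far from optimal.
\end{remark}

\begin{proof}
Part (1) follows from \eqref{transfer} and Theorem \ref{thm-euclid}. The last claim follows from Proposition \ref{prop-sharp}, duality and interpolation.

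For (2) with $\alpha<1$, Theorem \ref{thm2} prevents us from estimating $U$ itself. We use instead a quotient of two translates of its symbol. By \eqref{diag}, $w(A,\Lambda)|D|^{it}=|D|^{it}w(A-t,\Lambda)$. Hence
\begin{equation}\label{cocycle}
H^{it/\alpha}=|D|^{it}m_t(A,\Lambda),\qquad m_t(\tau,\lambda)=\frac{w(\tau-t,\lambda)}{w(\tau,\lambda)}=\exp\Big(-i\int_0^t\eta(\tau-u,\lambda)\,du\Big).
\end{equation}
Put $y=n/p-n/2$, so that $|y|<n/2-\sigma$. By Propositions \ref{prop-low} and \ref{prop-high}, the functions $w^{\pm1}$ are uniformly bounded and holomorphic on $|\Im\tau|\le|y|$. In this strip, with $k=0$ for $\lambda<R$, we also have
$$
\Big|\partial_t^l\partial_\tau^j\partial_\lambda^k\int_0^t\eta(\tau-u,\lambda)\,du\Big|\lesssim\<t\>^{j+1}\<\tau\>^{-j}\<\lambda\>^{-k}.
$$
The chain rule gives $|\partial_t^l\partial_\tau^j\partial_\lambda^km_t|\lesssim\<t\>^{l+2j+k}\<\tau\>^{-j}\<\lambda\>^{-k}$.

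Choose $\chi\in C_0^\infty(\R)$ with $\sum_{\mu\in\Z}\chi(t-\mu)^2=1$, and set
$$
K_{\mu,\xi}(\tau,\lambda)=\frac1{2\pi}\int e^{-it\xi}\chi(t-\mu)m_t(\tau,\lambda)\,dt .
$$
Two integrations by parts in $t$ and Lemma \ref{lem-mult} yield
\begin{equation}\label{K}
\norm{K_{\mu,\xi}(A,\Lambda)}_{L^p\to L^p}\lesssim\<\mu\>^{3n+8}\<\xi\>^{-2}.
\end{equation}

Let $\Phi(x)=F(e^{\alpha x})$. The right side in (2) is comparable to $\norm\Phi_{C^N(\R)}$. After truncation and mollification, the spectral theorem and Fatou's lemma allow us to assume that $\Phi\in C_0^\infty(\R)$. Define $\Phi_\mu$ by $\widehat\Phi_\mu=\chi(\cdot-\mu)\widehat\Phi$. It is the convolution of $\Phi$ with $e^{i\mu x}$ times a fixed Schwartz function. So integration by parts gives $\norm{\Phi_\mu}_{C^n}\lesssim\<\mu\>^{n-N}\norm\Phi_{C^N}$. By Theorem \ref{thm-euclid}, uniformly in $\xi\in\R$,
\begin{equation}\label{Phi}
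\norm{\Phi_\mu(\log|D|+\xi)}_{L^p\to L^p}\lesssim\<\mu\>^{n-N}\norm\Phi_{C^N}.
\end{equation}
Finally, \eqref{cocycle} and Fourier inversion give
$$
F(H)=\frac1{2\pi}\int\widehat\Phi(t)H^{it/\alpha}dt=\sum_{\mu\in\Z}\int_\R\Phi_\mu(\log|D|+\xi)\,K_{\mu,\xi}(A,\Lambda)\,d\xi .
$$
By \eqref{K} and \eqref{Phi}, the integrand has norm $O(\<\mu\>^{-2}\<\xi\>^{-2}\norm\Phi_{C^N})$ on $L^p$. This proves (2).
\end{proof}

\appendix
\section{A short review of multiplier theorems}\label{app}
The first theorem can be found in \cite{Grafakos}.

\begin{theorem}\label{thm-euclid}
Let $d\ge1$ and $1<p<\infty$.
\begin{itemize}
\item[(1)] The norm of $m(D)$ on $L^p(\R^d)$ is bounded by a constant times
$$
\max_{|\mu|\le d}\ \sup_{\xi\ne0}\,|\xi|^{|\mu|}|\partial^\mu m(\xi)|.
$$
It is also bounded by a constant times $\sup_{t>0}\norm{\phi(|\cdot|)m(t\,\cdot)}_{W^{\nu,2}(\R^d)}$, where $\nu>d/2$ and $0\ne\phi\in C_0^\infty((0,\infty))$.
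\item[(2)] For $t\in\R$ and $-d<\beta<d(p-1)$, the operator $|D|^{it}$ is bounded on $L^p(\R^d,|x|^\beta dx)$.
\item[(3)] A Fourier multiplier that is bounded on $L^1$ or on $L^\infty$ is the Fourier transform of a finite measure.
\end{itemize}
\end{theorem}

The first part of the next theorem is a special case of the Marcinkiewicz theorem on the sphere. The second follows, by $n$ summations by parts, from the uniform boundedness of the Ces\`aro means of order $n-1$. See \cite{BC} and \cite[Chapters 2 and 3]{DX}.

\begin{theorem}\label{thm-sphere}
Let $m\in C^n([0,\infty))$.
\begin{itemize}
\item[(1)] For $1<p<\infty$, the norm of $m(\Lambda)$ on $L^p(\Sph)$ is bounded by a constant times $\max_{k\le n}\sup_\lambda\<\lambda\>^k|m^{(k)}(\lambda)|$.
\item[(2)] If $m$ is supported in $[0,2]$, then the norm of $m(\Lambda/L)$ on $L^p(\Sph)$ is $O(\norm m_{C^n})$, uniformly in $L\ge1$ and $1\le p\le\infty$.
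\end{itemize}
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski and D. Pilarczyk, \emph{Fractional Laplacian with Hardy potential}, Comm. Partial Differential Equations 44 (2019).
\bibitem{BC} A. Bonami and J.-L. Clerc, \emph{Sommes de Ces\`aro et multiplicateurs des d\'eveloppements en harmoniques sph\'eriques}, Trans. Amer. Math. Soc. 183 (1973).
\bibitem{BD} T. A. Bui and P. D'Ancona, \emph{Generalized Hardy operators}, Nonlinearity 36 (2023).
\bibitem{BPST} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. 203 (2003).
\bibitem{CSWY1} H. Cheng, A. Soffer, Z. Wu and X. Yao, \emph{The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low odd dimensions}, arXiv:2505.07009.
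\bibitem{CSWY2} H. Cheng, A. Soffer, Z. Wu and X. Yao, \emph{The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low even dimensions}, arXiv:2611.35476.
\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.
\bibitem{DGZ} P. D'Ancona, X. Gao and J. Zhang, \emph{$L^p$ bounds for wave operators with critical electromagnetic potentials}, arXiv:2609.07464.
\bibitem{DR} J. Derezi\'nski and S. Richard, \emph{On Schr\"odinger operators with inverse square potentials on the half-line}, Ann. Henri Poincar\'e 18 (2017).
\bibitem{EGG} M. B. Erdo\u gan, M. Goldberg and W. R. Green, \emph{The $L^p$-continuity of wave operators for fractional order Schr\"odinger operators}, arXiv:2509.18003.
\bibitem{EG} M. B. Erdo\u gan and W. R. Green, \emph{The $L^p$-continuity of wave operators for higher order Schr\"odinger operators}, Adv. Math. 404 (2022).
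\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos and A. Primo, \emph{Time decay of scaling critical electromagnetic Schr\"odinger flows}, Comm. Math. Phys. 324 (2013).
\bibitem{FMS} R. L. Frank, K. Merz and H. Siedentop, \emph{Equivalence of Sobolev norms involving generalized Hardy operators}, Int. Math. Res. Not. (2021).
\bibitem{GG} M. Goldberg and W. R. Green, \emph{On the $L^p$ boundedness of the wave operators for fourth order Schr\"odinger operators}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{Grafakos} L. Grafakos, \emph{Classical Fourier Analysis} and \emph{Modern Fourier Analysis}, 3rd eds., Springer, 2014.
\bibitem{GM} F. Gregorio and S. Mildner, \emph{Fourth-order Schr\"odinger type operator with singular potentials}, Arch. Math. 107 (2016).
\bibitem{Herbst} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977).
\bibitem{HT} A. Hoshiya and K. Taira, \emph{Modified wave operators are unbounded on $L^p$ for $p\ne2$}, arXiv:2609.29729.
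\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KR} J. Kellendonk and S. Richard, \emph{On the structure of the wave operators in one dimensional potential scattering}, Math. Phys. Electron. J. 14 (2008).
\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang and J. Zheng, \emph{Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential}, Math. Z. 288 (2018).
\bibitem{LOR} A. Le Yaouanc, L. Oliver and J.-C. Raynal, \emph{The Hamiltonian $(p^2+m^2)^{1/2}-\alpha/r$ near the critical value $\alpha_c=2/\pi$}, J. Math. Phys. 38 (1997).
\bibitem{Merz} K. Merz, \emph{On scales of Sobolev spaces associated to generalized Hardy operators}, Math. Z. 299 (2021).
\bibitem{MSZ} C. Miao, X. Su and J. Zheng, \emph{The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential}, Trans. Amer. Math. Soc. 376 (2023).
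\bibitem{MWY} H. Mizutani, Z. Wan and X. Yao, \emph{$L^p$-boundedness of wave operators for bi-Schr\"odinger operators on the line}, Adv. Math. 451 (2024).
\bibitem{MY} H. Mizutani and X. Yao, \emph{Kato smoothing, Strichartz and uniform Sobolev estimates for fractional operators with sharp Hardy potentials}, Comm. Math. Phys. 388 (2021).
\bibitem{PS} P. Patie and M. Savov, \emph{Spectral expansions of non-self-adjoint generalized Laguerre semigroups}, Mem. Amer. Math. Soc. 272 (2021).
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.
\bibitem{Yafaev} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. 168 (1999).
\bibitem{Yajima} K. Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan 47 (1995).
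\end{thebibliography}

\end{document}
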